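\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\score}{score}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The metric price of committee monotonicity for ranked ballots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When voters and candidates lie in an unknown metric space, ranked ballots suffice to elect a committee of any given size that is proportionally fair up to a constant factor. We ask whether this can be done for all sizes at once, by the prefixes of one ranking of the $m$ candidates. For the Droop quota the answer is no. We construct a profile on which every ranking either has no finite guarantee, or loses a factor $\Omega(\sqrt{k}\log(m/k))$ at each size $k$. The same profile shows that the best metric distortion attainable by the first candidate of a ranking that is Droop proportional for solid coalitions is $\Theta(\log m)$.

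The impossibility disappears under either of two small changes. If the quota is raised by a factor $1+\eps$, a new rule achieves a factor $O(\eps^{-1}\log(2/\eps))$ on every prefix, and some polynomial dependence on $1/\eps$ is necessary. If the candidates are themselves voters, a factor of $27$ is achievable with the exact Droop quota.
\end{abstract}

\section{Introduction}

In a committee election with ranked ballots, each of $n$ voters orders $m$ candidates, and a rule selects $k$ of them. The rule is \emph{committee monotone} if raising $k$ never unseats a winner. Equivalently, it outputs one ranking of the candidates, and its committees are the prefixes of that ranking. This is needed whenever the number of seats is not known in advance, as with a party list, a list of recommendations, or facilities that are opened one at a time. In this paper we study how proportional the prefixes of such a ranking can be.

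\paragraph{Solid coalitions and proportional fairness.}
The classical requirement is \emph{proportionality for solid coalitions} (PSC)~\cite{dummett}. It protects a group of voters who all rank the same set of candidates above the rest, and says nothing to a group whose agreement is only approximate. The \emph{proportional fairness} of Chen et al.~\cite{chen} covers such groups too. It places voters and candidates in a metric space, and asks that no group large enough to deserve a seat can name a candidate who is $\rho$ times closer than the committee to each of its members. A factor $\rho=1+\sqrt2$ is achievable when the distances are known~\cite{chen}. Kalayci, Kempe and Kher~\cite{kkk} showed that a constant factor is achievable from the ballots alone, and Kellerhals and Peters~\cite{kp25} improved it to $2+\sqrt5$. These results concern a single committee size.

The closest work to ours is that of Aziz, Lederer, Peters, Peters and Ritossa~\cite{aziz}. They show that committee monotonicity is compatible with PSC, by means of reverse sequential rules and of their Solid Coalition Refinement rule. They also show that it is incompatible with the Rank-JR axiom of~\cite{bp}, which closes the known route from ballots to proportional fairness. Micha and Kizilkaya~\cite{mk} extend the positive result to almost-solid coalitions, at the cost of one seat for each outside candidate that disturbs the agreement. None of this decides whether a committee monotone rule can be proportionally fair up to a constant factor. We know of neither a constant upper bound nor a superconstant lower bound for this problem.

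\paragraph{Problem definition.}
A committee $W$ of size $k$ is \emph{$(\gamma,\rho)$-fair} in a metric $d$ if there is no candidate $c$ and group $S$ of voters such that
\begin{equation}\label{eq:block}
|S|>\frac{\gamma n}{k+1}\qquad\text{and}\qquad \rho\cdot d(v,c)<\min_{x\in W}d(v,x)\quad\text{for each } v\in S.
\end{equation}
Here $\gamma,\rho\geq1$, and a pair $(S,c)$ as above is said to \emph{block} $W$. The case $\gamma=1$ is the Droop quota, as used in~\cite{aziz,kp25,mk}. The definition in~\cite{chen} uses the Hare quota $|S|\geq n/k$ instead. We seek a deterministic rule that reads only the ballots, and returns a ranking each of whose prefixes is $(\gamma,\rho)$-fair in every metric consistent with them. We also consider the \emph{distortion}~\cite{anshelevich} of the first candidate, which is its total distance to the voters divided by that of the best candidate.

\paragraph{Our contribution.}
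Our first result answers the question in the negative for the Droop quota.

\begin{theorem}\label{thm:lower}
For each $m\geq6$ there is a profile with $m$ candidates such that, for each $1\leq\gamma\leq1+1/(2m^2)$, every ranking has one of the following defects.
\begin{enumerate}
\item Some prefix violates PSC, and in some consistent metric it is not $(\gamma,\rho)$-fair for any $\rho$.
\item In some consistent metric, for every $k<m$, the prefix of size $k$ is not $(\gamma,\rho)$-fair for any $\rho<\frac14\sqrt{k}\ln(m/k)-1$, and the first candidate has distortion at least $\ln m-2$.
\end{enumerate}
\end{theorem}

Thus the factor is $\Omega(\sqrt m)$ in the worst case, and it is not bounded by any function of $k$. For each fixed $k$ the bound is tight up to a constant, as we show by analyzing a known rule.

\begin{theorem}\label{thm:reverse}
The reverse sequential version of Phragm\'en's ordered method returns a ranking whose prefix of size $k$ is $(1,\,2\lceil(k+1)\ln m\rceil+3)$-fair, and whose first candidate has distortion at most $2e\ln m+12$, in every consistent metric.
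\end{theorem}

This rule satisfies PSC~\cite{aziz}. Hence the best distortion of a committee monotone rule that satisfies PSC is $\Theta(\log m)$, whereas distortion $3$ is achievable without constraints~\cite{ghs}. Next, we show that any fixed slack in the quota removes the dependence on $m$ and $k$.

\begin{theorem}\label{thm:ladder}
For each $0<\eps\leq1$ there is a rule that returns a ranking each of whose prefixes is $(1+\eps,\rho)$-fair in every consistent metric, where $\rho=O(\eps^{-1}\log(2/\eps))$. For fixed rational $\eps$ it runs in polynomial time.
\end{theorem}

Taking $m=\lfloor(2\eps)^{-1/2}\rfloor$ and $k=\lfloor m/2\rfloor$ in Theorem~\ref{thm:lower} shows that $\rho=\Omega(\eps^{-1/4})$ is necessary. Finally, no slack is needed when the candidates cast ballots. This is the case in peer selection, and in clustering when the centers are chosen among the data points.

\begin{theorem}\label{thm:peer}
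If every candidate is a voter, a polynomial-time rule returns a ranking each of whose prefixes is $(1,27)$-fair in every consistent metric.
\end{theorem}

We do not settle the case of the exact Hare quota with candidates who do not vote. However, we show that no rule satisfying PSC at the Droop quota attains a constant factor there; see Remark~\ref{rem:hare}.

\paragraph{Organization of the paper and technical overview.}
Section~\ref{s:prel} contains the definitions. In Section~\ref{s:droop} we prove Theorems~\ref{thm:lower} and~\ref{thm:reverse}. In our profile, PSC forces the ranking $1,2,\dots,m$, although most ballots are close to the reverse order on a logarithmic scale. The ballots are generated by repeatedly cutting and restacking a rectangle. Preservation of area gives the solid coalitions their exact sizes, and a second invariant keeps each ballot close to the reverse order.

In Section~\ref{s:rule} we prove Theorem~\ref{thm:ladder}. From~\cite{aziz} we take the idea of repeatedly passing from an underrepresented coalition to a narrower one, together with the budget argument that counts the seats. That argument depends on the fact that the sets supported by two intersecting solid coalitions are nested. For approximate coalitions this fails. We therefore describe a coalition by a chain of sets, so that the failure is confined to one step of the chain, and we choose a step at which it is harmless. In Section~\ref{s:peer} we prove Theorem~\ref{thm:peer}, and we conclude in Section~\ref{s:conc}.

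\section{Preliminaries}\label{s:prel}

Let $N$ be the set of $n$ voters and $C$ the set of $m\geq2$ candidates. The ballot of voter $v$ is a strict order $\succ_v$ on $C$, and a \emph{prefix} of it is a non-empty set of candidates that $v$ ranks above all others. For an output ranking, $W_k$ denotes the set of its first $k$ candidates. A metric $d$ on $N\cup C$ is \emph{consistent} if $x\succ_v y$ implies $d(v,x)\leq d(v,y)$. As usual, distinct points may be at distance zero.

\paragraph{Solid coalitions.}
A group $S\subseteq N$ is \emph{solid} for $T\subseteq C$ if $T$ is a prefix of every ballot in $S$. A committee $W$ of size $k$ satisfies PSC if, whenever $S$ is solid for $T$ and $|S|>\ell n/(k+1)$ for an integer $\ell\geq1$, either $T\subseteq W$ or $|W\cap T|\geq\ell$.

\paragraph{Representative committees.}
We prove our upper bounds in a stronger form that gives larger groups more seats, in the spirit of the metric axioms of~\cite{kp24}. For a non-empty group $S$ and a candidate $c$, we write
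\[
R:=\max_{v\in S}d(v,c)\qquad\text{and}\qquad B_j:=\{x\in C:\ d(c,x)\leq 2jR\}\quad\text{for } j=0,1,2,\dots
\]

\begin{definition}
A committee $W$ of size $k$ is \emph{$(\gamma,\rho)$-representative} if, for each integer $\ell\geq1$, each group $S$ with $|S|>\gamma\ell n/(k+1)$ and each $c\notin W$, at least $\ell$ members of $W$ are within distance $(\rho-1)R$ of $c$.
\end{definition}

Such a committee is $(\gamma,\rho)$-fair. Indeed, a blocking pair $(S,c)$ must have $c\notin W$, and then a voter of $S$ at distance $R$ from $c$ is within distance $\rho R$ of $W$. The next lemma translates distances into a statement about ballots.

\begin{lemma}\label{lem:balls}
Each voter in $S$ prefers every member of $B_j$ to every candidate outside $B_{j+1}$.
\end{lemma}
\begin{proof}
If $v\in S$, $x\in B_j$ and $y\notin B_{j+1}$, then $d(v,x)\leq(2j+1)R<d(v,y)$ by the triangle inequality.
\end{proof}

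\section{Analysis of the Droop quota}\label{s:droop}

We begin with the smallest case of our construction. Two voters report $1\succ3\succ2$, two report $2\succ3\succ1$, and one reports $3\succ1\succ2$. PSC forces $W_2=\{1,2\}$. A majority is solid for $\{1,3\}$, so $W_1=\{1\}$. Candidate $3$ is thus ranked last, although it beats both others in pairwise majority votes. We now repeat this effect at every committee size.

\subsection{A profile with a forced ranking}

Let $C=\{1,\dots,m\}$. For each \emph{stage} $t=m,m-1,\dots,1$, consider the rectangle $Q_t:=(0,t]\times(0,1/t]$, which has unit area. Draw a point $(\xi_m,\zeta_m)$ uniformly from $Q_m$, and for $t\geq2$ set
\[
(\xi_{t-1},\zeta_{t-1}):=
\begin{cases}
(\xi_t,\ \zeta_t) & \text{if } \xi_t\leq t-1,\\[2pt]
\Big(t(t-1)\,\zeta_t,\ \dfrac{\xi_t}{t(t-1)}\Big) & \text{if } \xi_t>t-1.
\end{cases}
\]
The \emph{label} at stage $t$ is $\lambda_t:=\lceil\xi_t\rceil$. We call the label sequence \emph{idle} if $\lambda_t=t$ for all $t$, and we denote the probability of this event by $\theta$. Let $p:=\xi_m\zeta_m$. It is the product of the independent variables $U:=\xi_m/m$ and $V:=m\zeta_m$, both uniform on $(0,1]$.

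\begin{lemma}\label{lem:labels}
The labels have the following properties.
\begin{enumerate}
\item For each $t$, $\lambda_t$ is uniform on $\{1,\dots,t\}$. If $\lambda_t<t$, then $\lambda_{t-1}=\lambda_t$.
\item For each $t$, $\lambda_t\geq pt$.
\item $\frac{1}{2m^2}\leq\theta\leq\frac{1}{m(m-1)}$.
\item Each label sequence has rational probability.
\end{enumerate}
\end{lemma}
\begin{proof}
The second branch of the map takes the column $(t-1,t]\times(0,1/t]$ bijectively onto the row $(0,t-1]\times(1/t,1/(t-1)]$, and it preserves area. So the whole map is an area-preserving bijection from $Q_t$ to $Q_{t-1}$, and $(\xi_t,\zeta_t)$ is uniform on $Q_t$. If $\lambda_t<t$, the first branch applies. This proves property~1. Both branches preserve the product of the coordinates, so $\lambda_t\geq\xi_t=p/\zeta_t\geq pt$, which is property~2.

The event $(1-U)+(1-V)<1/m$ has probability $1/(2m^2)$. On it we have $p>1-1/m$, so $\lambda_t>t-1$ for all $t$ and the sequence is idle. Conversely, an idle sequence has $\lambda_m=m$, which has probability $1/m$. Given this, $\xi_{m-1}$ is uniform on $(0,m-1]$, so $\lambda_{m-1}=m-1$ has probability $1/(m-1)$. This proves property~3. Finally, the starting points with a given label sequence form a finite union of rectangles with rational corners.
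\end{proof}

By property~4, there is a finite electorate in which the label sequences of the voters have exactly the distribution above, \emph{conditioned on not being idle}. Each voter writes her ballot from the top down, as follows.
\begin{quote}
For $t=m,m-1,\dots,1$: append $\lambda_t$ unless it is already listed, and then append $t$ unless it is already listed.
\end{quote}

\begin{lemma}\label{lem:forced}
Every ranking other than $1,2,\dots,m$ has the first defect in Theorem~\ref{thm:lower}.
\end{lemma}
\begin{proof}
Let $k$ be the largest index with $W_k\neq\{1,\dots,k\}$, and let $t:=k+1$. Then $W_k\subseteq\{1,\dots,t\}$, and $W_k$ omits some $i\leq k$. Hence $W_k$ is disjoint from $T:=\{i\}\cup\{t+1,\dots,m\}$.

Let $S$ be the group of voters with $\lambda_t=i$. By property~1 of Lemma~\ref{lem:labels}, each label from a stage above $t$ either exceeds $t$ or equals $\lambda_t$. So, just after the first instruction of stage $t$, a voter in $S$ has listed exactly the set $T$. Thus $S$ is solid for $T$. The idle sequence has $\lambda_t=t\neq i$, so
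\[
\frac{|S|}{n}=\frac{1}{(1-\theta)\,t}>\frac{1+\theta}{k+1}\geq\frac{\gamma}{k+1}.
\]
In particular $W_k$ violates PSC. Now take three points at mutual distance $1$. Place $S\cup T$ on the first, $C\setminus T$ on the second, and $N\setminus S$ on the third. This metric is consistent, and in it $(S,i)$ blocks $W_k$ for every $\rho$.
\end{proof}

It remains to find a metric in which the forced ranking is poor. For a voter $v$, let $a_v:=\max_t\ln(t/\lambda_t)$. It is positive because $v$ is not idle. Let $t_v(j)$ be the stage at which $v$ lists candidate $j$, and define
\[
d(v,j):=\frac{a_v}{2}+\ln\frac{m}{t_v(j)}.
\]

\begin{lemma}\label{lem:metric}
These values extend to a consistent metric. For every voter $v$ and candidate $j$,
\begin{equation}\label{eq:dist}
d(v,j)\geq d(v,m)=\frac{a_v}{2}\qquad\text{and}\qquad\Big|d(v,j)-\ln\frac mj\Big|\leq\frac{a_v}{2}.
\end{equation}
\end{lemma}
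\begin{proof}
The values $d(v,\cdot)$ do not decrease along the ballot of $v$, and $t_v(m)=m$. A candidate listed at stage $t$ is either $t$ or $\lambda_t$, so $j\leq t_v(j)\leq je^{a_v}$. This gives~\eqref{eq:dist}. Therefore, for all voters $u,v$ and candidates $i,j$,
\[
d(v,j)\leq\frac{a_v}{2}+\ln\frac mj\leq\frac{a_v}{2}+\frac{a_u}{2}+d(u,j)\leq d(v,i)+d(u,i)+d(u,j).
\]
In the complete bipartite graph with these edge lengths, any path of three edges can thus be replaced by a single edge. So the shortest-path metric of this graph agrees with $d$ on $N\times C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:forced}, it suffices to show that the ranking $1,\dots,m$ has the second defect in the metric of Lemma~\ref{lem:metric}. Fix $k<m$, let $a:=8/\sqrt k$, and let $S:=\{v:\ a_v\leq a\}$. By~\eqref{eq:dist}, for each $v\in S$ and $j\leq k$,
\[
\frac{d(v,j)}{d(v,m)}\geq\frac{2\ln(m/k)}{a_v}-1\geq\frac14\sqrt k\,\ln\frac mk-1.
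\]
So $(S,m)$ blocks $W_k$, provided that $S$ is large enough. By property~2 of Lemma~\ref{lem:labels}, we have $\max_t\ln(t/\lambda_t)\leq\ln(1/p)$. Using $1-e^{-z}\geq z/(1+z)$ for $z\geq0$, we get
\[
\Pr[p\geq e^{-a}]\geq\Pr[U,V\geq e^{-a/2}]=(1-e^{-a/2})^2\geq\frac{16}{(\sqrt k+4)^2}\geq\frac{32}{25(k+1)},
\]
where the last inequality is equivalent to $(\sqrt k-1)(23\sqrt k+7)\geq0$. As $m\geq6$, we also have $\theta\leq1/(5(k+1))$. Hence
\begin{equation}\label{eq:size}
\frac{|S|}{n}\geq\frac{16}{(\sqrt k+4)^2}-\theta\geq\frac{27}{25(k+1)}>\frac{\gamma}{k+1}.
\end{equation}

For the distortion, let $\mu>0$ be the average distance from the voters to candidate $m$. Since $\mathbb E[\ln(1/p)]=2$, we have $\mu\leq1/(1-\theta)$. By~\eqref{eq:dist}, the average distance to candidate $1$ is at least $\ln m-\mu$. Its distortion is therefore at least $(1-\theta)\ln m-1\geq\ln m-2$.
\end{proof}

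\begin{remark}\label{rem:hare}
For $k\geq2$ and $m\geq12$ we have $16k/(\sqrt k+4)^2>1.09$ and $k\theta\leq1/12$, so~\eqref{eq:size} gives $|S|\geq n/k$. Hence, for every committee monotone rule that satisfies PSC at the Droop quota, the same lower bound holds under the original definition of~\cite{chen}. This includes the rules of~\cite{aziz}.
\end{remark}

\subsection{A matching rule for fixed committee sizes}

Algorithm~\ref{alg:reverse} is the reverse sequential version~\cite{aziz,mk} of Phragm\'en's ordered method~\cite{janson}. At each stage the total supply is $n$, so the process ends exactly at time $1$. We analyze it with balls of growing radius, as is done for the single transferable vote in~\cite{se,afp}.

\begin{algorithm}[htb]
Initialize $W_m\leftarrow C$\;
\For{$t$ from $m$ down to $2$}{
Give each candidate in $W_t$ a supply of $n/t$\;
From time $0$, let each voter consume at unit speed her favorite member of $W_t$ with supply left\;
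Obtain $W_{t-1}$ by deleting from $W_t$ a candidate whose supply runs out at time $1$\;
}
\caption{Reverse sequential ordered Phragm\'en}\label{alg:reverse}
\end{algorithm}

\begin{lemma}\label{lem:reverse}
Let $\ell\geq1$ be an integer, let $S$ be a group with $s:=|S|/n>\ell/(k+1)$, and let $c\notin W_k$. If an integer $J\geq2$ satisfies $(1-s)^{J-1}m\leq1$, then $|W_k\cap B_J|\geq\ell$.
\end{lemma}
\begin{proof}
Assume that $|W_k\cap B_J|\leq\ell-1$. For $0\leq j\leq J$, let $t_j$ be the smallest position greater than $k$ that a member of $B_j$ occupies in the ranking. It exists because $c\in B_0$. Let $u_j:=t_j-\ell/s$, which is positive because $t_j\geq k+1$.

Fix $j<J$. At stage $t_j$, a member of $B_j$ has supply left until time $1$. By Lemma~\ref{lem:balls}, the voters in $S$ then consume only members of $B_{j+1}$, so $|W_{t_j}\cap B_{j+1}|\geq st_j$. At least $st_j-\ell+1$ of these candidates have positions in $(k,t_j]$. Therefore
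\[
t_{j+1}\leq t_j-(st_j-\ell),\qquad\text{that is,}\qquad u_{j+1}\leq(1-s)\,u_j.
\]
It follows that $u_{J-1}\leq(1-s)^{J-1}m\leq1$. But $t_J<t_{J-1}$ and both are integers, so $u_J\leq u_{J-1}-1\leq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Since $s>1/(k+1)$, the lemma applies with $J=1+\lceil(k+1)\ln m\rceil$. So $W_k$ is $(1,2J+1)$-representative.

For the distortion, let $c$ be a candidate with the least average distance $\mu$ to the voters, and assume that it is not ranked first. By Markov's inequality, the voters within distance $e\mu$ of $c$ form a fraction $s\geq1-1/e>1/2$. By the lemma with $k=\ell=1$ and $J=1+\lceil\ln m\rceil$, the first candidate is within distance $2eJ\mu$ of $c$. Its average distance to the voters is at most $(1+2eJ)\mu\leq(2e\ln m+12)\mu$.
\end{proof}

\section{A new ranking rule}\label{s:rule}

The rules in this section and the next build the ranking from the top, electing one candidate per round. We write $W$ for the set elected so far.

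\subsection{Claims and scores}

Each rule works with a fixed family of \emph{claims}. A claim $Z$ has a group of voters $N(Z)$ and two sets of candidates $Z^\circ$ and $Z^*$. Its \emph{score} is the D'Hondt quotient
\[
\score(Z):=\frac{|N(Z)|}{|W\cap Z^*|+1}\quad\text{if } Z^\circ\not\subseteq W,\qquad\text{and}\qquad\score(Z):=0\quad\text{otherwise.}
\]
Scores never increase as $W$ grows. The score in a given round is evaluated before that round's candidate is elected. The next lemma isolates the budget argument of~\cite{aziz}.

\begin{lemma}\label{lem:budget}
Let $\tau>0$. Suppose that each round in a set $I$ is assigned a claim, called its \emph{payer}, whose score in that round exceeds $\tau$. Suppose also that whenever the payers of two rounds in $I$ share a voter, the candidate elected in the earlier round lies in $Z^*$, where $Z$ is the payer of the later round. Then $|I|<n/\tau$.
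\end{lemma}
\begin{proof}
Give each voter a budget of $1/\tau$. We go through $I$ in order, and in each round we charge a total of one unit to the voters of its payer $Z$. By assumption, every earlier round in which one of them was charged elected a member of $W\cap Z^*$. So they have spent at most $|W\cap Z^*|$. They started with $|N(Z)|/\tau>|W\cap Z^*|+1$, so they can pay and still have money left. Hence the total charge $|I|$ is less than $n/\tau$.
\end{proof}

\subsection{Refining ladders}

Fix $0<\eps\leq1$, and let
\[
q:=1+\eps/2,\qquad D:=1+\lceil\log_q(4/\eps)\rceil,\qquad\delta:=q^{1-D}\leq\eps/4.
\]
We call the numbers $q^i$ with $i\in\mathbb Z$ \emph{grid points}.

\begin{definition}
A \emph{ladder} $L$ is a sequence $L_0\subseteq L_1\subseteq\dots\subseteq L_D$ of prefixes of a single ballot. A voter \emph{follows} $L$ if, for each $j<D$, she prefers every member of $L_j$ to every candidate outside $L_{j+1}$. We regard $L$ as a claim, where $N(L)$ is the set of its followers, $L^\circ:=L_0$ and $L^*:=L_D$.
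\end{definition}

A ladder whose sets are all equal describes a solid coalition. For general ladders, the following lemma takes the place of nestedness.

\begin{lemma}\label{lem:nested}
If ladders $L$ and $M$ have a common follower and $0\leq j<D$, then $M_{D-1}\subsetneq L_{j+1}$ or $L_j\subseteq M_D$.
\end{lemma}
\begin{proof}
If $M_{D-1}=L_{j+1}$, then $L_j\subseteq M_D$. So we may assume that there is a candidate $y\in M_{D-1}\setminus L_{j+1}$. The common follower prefers every member of $L_j$ to $y$, and prefers $y$ to every candidate outside $M_D$. Hence $L_j\subseteq M_D$.
\end{proof}

For $A\subseteq C$, let $\sigma(A)$ be the highest current score of a ladder $M$ with $M_{D-1}\subsetneq A$, or zero if there is none. It does not decrease when $A$ grows. An index $j\in\{0,\dots,D-1\}$ is \emph{flat} for $L$ if no grid point $\tau$ satisfies $\sigma(L_j)\leq\tau<\sigma(L_{j+1})$. Our rule is Algorithm~\ref{alg:ladder}.

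\begin{algorithm}[htb]
Initialize $W\leftarrow\emptyset$\;
\While{$W\neq C$}{
Let $M$ be a ladder of highest score\;
\Repeat{$\sigma(L_j)=0$}{
Set $L\leftarrow M$\;
Let $j$ be a flat index for $L$, or $0$ if there is none\;
\lIf{$\sigma(L_j)>0$}{let $M$ be a ladder with $M_{D-1}\subsetneq L_j$ and score $\sigma(L_j)$}
}
Append a candidate of $L_0\setminus W$ to the ranking, and add it to $W$\;
}
\caption{Ladder refinement}\label{alg:ladder}
\end{algorithm}

The ladder $(C,\dots,C)$ has positive score as long as $W\neq C$. So every visited ladder has positive score, and $L_0\setminus W$ is not empty. The set $L_{D-1}$ shrinks strictly at each step, so a round visits at most $m$ ladders. There are at most $nm^{D+1}$ ladders, and hence the running time is polynomial for fixed rational $\eps$. Moreover, the chosen sets $L_j$ decrease during a round. Therefore \emph{the elected candidate lies in $L_j$ for every pair $(L,j)$ visited in its round}.

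\begin{lemma}\label{lem:scores}
After $k<m$ rounds, every ladder has score at most $(1+\eps)n/(k+1)$.
\end{lemma}
\begin{proof}
Fix a grid point $\tau$, and let $I$ be the set of rounds in which the highest score lies in $(\tau,\tau/\delta]$. For such a round, let the payer be the last visited ladder $L$ with score above $\tau$, and let $j$ be the index chosen for it. We first show that in this round
\begin{equation}\label{eq:flat}
\sigma(L_{j+1})\leq\tau.
\end{equation}
We have $\sigma(L_j)\leq\tau$, since this value is zero or the score of the next visited ladder. If $j$ is flat, then~\eqref{eq:flat} follows. Otherwise $j=0$ and no index is flat, so for each $1\leq i<D$ there is a grid point $g_i$ with $\sigma(L_i)\leq g_i<\sigma(L_{i+1})$. If $\sigma(L_1)>\tau$, then $\tau<g_1<\dots<g_{D-1}$, and so $\sigma(L_D)>q^{D-1}\tau=\tau/\delta$. This is impossible for a round in $I$, which proves~\eqref{eq:flat}.

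Now let $M$ be the payer of a later round in $I$, and suppose that it shares a voter with $L$. Its score already exceeded $\tau$ in the earlier round, so~\eqref{eq:flat} excludes $M_{D-1}\subsetneq L_{j+1}$. By Lemma~\ref{lem:nested} we have $L_j\subseteq M_D$, and thus the candidate elected in the earlier round lies in $M^*$. Lemma~\ref{lem:budget} gives $|I|<n/\tau$.

The numbers $\tau,\tau/\delta,\tau/\delta^2,\dots$ are all grid points. Summing the bound over them, fewer than $n/((1-\delta)\tau)$ rounds have a score above $\tau$. Take $\tau$ to be the largest grid point that is at most $(1+\eps)n/(k+1)$. Then the number of such rounds is less than
\[
\frac{q\,(k+1)}{(1-\delta)(1+\eps)}\leq\frac{(1+\eps/2)(k+1)}{(1-\eps/4)(1+\eps)}\leq k+1.
\]
Since scores never increase, all scores in round $k+1$ are at most $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
We show that $W_k$ is $(1+\eps,4D+3)$-representative. Fix a consistent metric, a group $S$ with $|S|>(1+\eps)\ell n/(k+1)$, and $c\notin W_k$. Choose any voter in $S$, and let $L_j$ be the shortest prefix of her ballot that contains $B_{2j}$. By Lemma~\ref{lem:balls},
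\[
B_{2j}\subseteq L_j\subseteq B_{2j+1}\qquad\text{for } 0\leq j\leq D.
\]
As $L_j\subseteq B_{2j+1}$ and $B_{2j+2}\subseteq L_{j+1}$, the same lemma shows that every voter in $S$ follows $L$. Also, $c\in L_0\setminus W_k$. If $|W_k\cap L_D|\leq\ell-1$, then after $k$ rounds $L$ would have score at least $|S|/\ell>(1+\eps)n/(k+1)$, contrary to Lemma~\ref{lem:scores}. So $W_k$ has at least $\ell$ members in $B_{2D+1}$, and these are within distance $(4D+2)R$ of $c$. Finally, $D=O(\eps^{-1}\log(2/\eps))$.
\end{proof}

\section{Elections in which the candidates vote}\label{s:peer}

Assume now that $C\subseteq N$. A \emph{cell} is a prefix of the ballot of a candidate, so there are at most $m^2$ cells. For a cell $X$, let
\[
X^+:=X\cup\{y\in C:\ y\succ_z x\ \text{for some } x,z\in X\}.
\]
If $X$ lies within distance $r$ of a point, then it has diameter at most $2r$, and so $X^+$ lies within distance $3r$ of that point.

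We regard a cell $Y$ as a claim. Its group $N(Y)$ consists of the voters whose first choice lies in $Y$. We set $Y^\circ:=Y$, and we let $Y^*$ be the union of the sets $X^+$ over all cells $X$ such that $X\cap Y\neq\emptyset$ and $Y^+$ is not a proper subset of $X^+$.

In each round, the rule starts at a cell $X$ of highest score. As long as some cell $Y$ of positive score has $Y^+\subsetneq X^+$, it replaces $X$ by such a cell of highest score. It then elects a candidate of $X\setminus W$. The cell $C$ has positive score while $W\neq C$, so the rule is well defined, and it runs in polynomial time. The elected candidate lies in $X^+$ for each cell $X$ visited in its round.

\begin{lemma}\label{lem:cells}
After $k<m$ rounds, every cell has score at most $n/(k+1)$.
\end{lemma}
\begin{proof}
Let $\tau:=n/(k+1)$. In each round with a score above $\tau$, let the payer be the last visited cell with score above $\tau$. Suppose that a payer $X$ and a later payer $Y$ share a voter. Her first choice lies in $X\cap Y$. The score of $Y$ already exceeded $\tau$ in the earlier round, so $Y^+\subsetneq X^+$ would contradict the choice of $X$. Hence $X^+\subseteq Y^*$, and $Y^*$ contains the candidate elected in the earlier round. By Lemma~\ref{lem:budget}, fewer than $k+1$ rounds have a score above $\tau$. Since scores never increase, round $k+1$ is not one of them.
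\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peer}]
We show that $W_k$ is $(1,27)$-representative. Fix a consistent metric, a group $S$ with $|S|>\ell n/(k+1)$, and $c\notin W_k$. The set $Y:=B_1$ is a prefix of the ballot of $c$. It contains $c$ and the first choice of every voter in $S$. By Lemma~\ref{lem:cells}, $|W_k\cap Y^*|\geq\ell$. It remains to show that $Y^*$ lies within distance $26R$ of $c$.

The set $Y^+$ lies within distance $6R$ of $c$. Let $X$ be a cell that contributes to $Y^*$. If $X^+=Y^+$, we are done. Otherwise there are candidates $y\in Y^+\setminus X^+$ and $z\in X\cap Y$. Since $y\notin X^+$, candidate $z$ prefers every member of $X$ to $y$. So $X$ lies within distance $d(z,y)\leq8R$ of $z$. Hence $X^+$ lies within distance $24R$ of $z$, and within distance $26R$ of $c$.
\end{proof}

\section{Conclusions and open questions}\label{s:conc}

With ranked ballots and the Droop quota, committee monotonicity rules out any constant approximation to proportional fairness. For each fixed committee size the loss is logarithmic in the number of candidates, and so is the distortion of the first candidate. Constant factors return if the quota is raised by an arbitrarily small fixed fraction, or if the candidates vote.

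The main remaining question is whether a constant factor is possible at the exact Hare quota when the candidates do not vote. Theorem~\ref{thm:ladder} covers that quota for all sizes $k<1/\eps$, and Remark~\ref{rem:hare} shows that a rule for all sizes would have to give up PSC at the Droop quota. There are also two quantitative gaps. The factor at the Droop quota lies between $\Omega(\sqrt k\log(m/k))$ and $O(k\log m)$, and the factor with slack $\eps$ lies between $\Omega(\eps^{-1/4})$ and $O(\eps^{-1}\log(2/\eps))$. Finally, we do not know whether the guarantee of Theorem~\ref{thm:ladder} can be obtained in time polynomial in $1/\eps$.

\end{document}
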